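\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{Assumption}[theo]{Assumption}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\shc}{\mathcal C}
\newcommand{\shf}{\mathcal F}
\newcommand{\shp}{\mathcal P}
\newcommand{\shs}{\mathcal S}
\newcommand{\shy}{\mathcal Y}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\var}{\mathrm{var}}

\begin{document}

\title{A pathwise proof of the double probabilistic representation for the stochastic porous media type equation}
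\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Summary:} Barbu, R\"ockner and Russo represented the solution of a porous media type equation on the line, with multiplicative noise, by the weighted marginal laws of a diffusion with random coefficients. We give a short proof, which is the same in the degenerate and the non-degenerate case. We freeze the noise and the coefficient. One deterministic $H^{-1}$ inequality then gives both the existence and the uniqueness in law of the diffusion. The argument applies to every square integrable solution.

\medskip
\noindent{\bf 2020 AMS-classification:} 60H15, 60H10, 60H30, 35R60, 35Q84.

\section{Introduction}

Our data are a horizon $T>0$, a probability $x_0$ on $\R$ and real functions $\psi,e_0,\dots,e_N$ on $\R$, subject to the following standing hypothesis.

\begin{Assumption}\label{A}
\begin{itemize}
\item $\psi$ is non-decreasing and $|\psi(u)|\le{\rm const}\,|u|$.
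\item $e_0,\dots,e_N\in C^2_{\rm b}(\R)$.
\end{itemize}
\end{Assumption}

Let $W=(W^1,\dots,W^N)$ be a Brownian motion on a filtered probability space $(\Omega,\shf,(\shf_t),P)$ with the usual conditions. Put $W^0_t=t$ and $\mu(t,\xi)=\sum_{i=0}^Ne_i(\xi)W^i_t$. The equation to be represented is the It\^o equation
\begin{equation}\label{PME}
\partial_tX=\tfrac12\partial^2_{\xi\xi}\psi(X)+X\,\partial_t\mu,\qquad X(0,\cdot)=x_0 .
\end{equation}

\begin{rem}
If $\psi$ is given on $\R_+$, we extend it as an odd function. Its jumps are filled, so that it becomes a monotone graph. For $u\ne0$ we define $\Phi(u)\ge 0$, possibly multivalued, by $\psi(u)=\Phi^2(u)u$. The number $\Phi(0)\ge0$ may be chosen freely. We fix $K$ with $\Phi^2+1\le K$.
\end{rem}

A double probabilistic representation of $X$ is a process $Y$, on an enlargement of $\Omega$, such that for almost every fixed $\om\in\Omega$
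\begin{equation}\label{DS}
\left\{\begin{array}{l}
Y_t=Y_0+\int_0^t\Phi(X(s,Y_s,\om))\dd B_s,\qquad {\rm Law}(Y_0)=x_0,\\[1mm]
X(t,\cdot,\om)\text{ is the density of the law of $Y_t$ weighted by $Z_t$.}
\end{array}\right.
\end{equation}
Here $Z$ is the Dol\'eans exponential of $\int_0^\cdot\mu(\mathrm ds,Y_s)$, that is,
\begin{equation}\label{Z}
Z_t=\exp\Big(\sum_{i=0}^N\int_0^te_i(Y_s)\dd W^i_s-\frac12\sum_{i=1}^N\int_0^te_i^2(Y_s)\dd s\Big).
\end{equation}

For $\mu=0$, such representations were obtained in \cite{BlRR,BRR11}. Problem \eqref{DS} is due to Barbu, R\"ockner and Russo \cite{BRR}, who prove two representation theorems.
\begin{itemize}
\item If $\psi$ is non-degenerate ($\Phi$ is bounded away from zero on compact sets) and \eqref{PME} has exactly one square integrable solution, then \eqref{DS} has a unique weak solution (Theorem 6.1 there).
\item If $\psi$ is Lipschitz and strictly increasing after some zero, $x_0\in L^2$ and $e_1,\dots,e_N\in H^1$, then \eqref{DS} has a weak solution (Theorem 7.2 there).
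\end{itemize}
Their proof of the first theorem uses the theory of non-degenerate diffusions with measurable coefficients, a Girsanov estimate for the densities, and a uniqueness theorem for a Fokker-Planck SPDE. For the second, they apply the first to $\psi(u)+\kappa u$ and let $\kappa\to0$. This requires stability of the non-linear SPDE, continuity of $\Phi(X)$ in space and a limit theorem for stochastic integrals. The journal version \cite{BRR17}, written for continuous $\psi$, keeps the two cases apart. The uniqueness theorem is extended in \cite{RR}.

When $\mu=0$, the usual route today is the superposition principle \cite{Fig,Tre}, see \cite{BR18}. A version for random coefficients is proved in \cite{LSZ}. These principles concern probability-valued solutions and involve no weight. We do not use them.

Theorem \ref{main} below states that \eqref{DS} has a unique weak solution as soon as \eqref{PME} has a square integrable solution. It contains both theorems above. The idea is the following. An exponential change of unknown turns \eqref{PME}, for fixed $\om$, into a linear deterministic equation with coefficient $a=\Phi^2(X)$. We replace $a$ by $a_n$, a mollification of $a$ plus $1/n$. Let $d_n$ be the $L^2$ distance between the weighted densities of the resulting diffusion and the given solution. The $H^{-1}$ inequality gives
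\[
\frac1n\,d_n^2\le \frac Cn\Big(\frac1n+d_n\Big).
\]
So the densities remain bounded in $L^2$, however degenerate $a$ is, and we can pass to the limit in the martingale problem. The same inequality shows that the limit is unique. Hence the whole sequence converges, and the limit is measurable and non-anticipating in $\om$. None of the tools listed in the description of the proof of \cite{BRR} is needed.

Several ingredients are borrowed. The change of unknown is classical in robust filtering \cite{Clark} and was applied to porous media in \cite{BR11}. The integration by parts in the weight occurs in \cite{BRR}. The $H^{-1}$ method is that of \cite{BC,BlRR,BRR}, and Section 7 of \cite{BRR} has a related viscosity estimate for the non-linear equation. Identifying a limit diffusion through a uniform occupation bound is Krylov's method \cite{Kry}. Passing from marginals to path laws goes back to \cite{SV}; see \cite{Fig,BR22} for restricted classes of densities. Our contribution is to obtain the occupation bound from the linear pathwise inequality, and to reduce the theorem to that inequality.

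Section \ref{S2} gives the definitions and the change of unknown. Sections \ref{S3} and \ref{S4} treat the equation and the diffusion for frozen noise. Section \ref{S5} proves the theorem. Appendix \ref{AppA} proves the existence result for \eqref{PME} which \cite{BRR} quotes from \cite{BRR15}. Appendix \ref{AppB} extends the uniqueness assertion to all $\psi$. Only textbook results are used without proof.

\section{Preliminaries}\label{S2}

We write $f_t=f(t,\cdot)$, and primes denote derivatives in $\xi$. The norms of $L^2=L^2(\R)$ and $L^2_T=L^2([0,T]\times\R)$ are $\|\cdot\|$ and $\|\cdot\|_T$. The norm of $H^{-1}=H^{-1}(\R)$ is given by $\|f\|_{-1}^2=\la f,(I-\Delta)^{-1}f\ra$. Finite measures belong to $H^{-1}$, and functions in $C^2_{\rm b}$ are multipliers of $H^{\pm1}$ and $H^{\pm2}$. We denote by $f^\ep$ the convolution in $\xi$ of $f$ with a standard non-negative mollifier of width $\ep$.

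A random field is {\bf progressive} if it is measurable for the product of the progressive $\sigma$-field and the Borel $\sigma$-field of $\R$. A progressively measurable $\shs'(\R)$-valued process $u$ whose values are functions has such a version, namely $\limsup_n u^{1/n}$.

The next two definitions are those of \cite{BRR}. The first involves the relation
\begin{equation}\label{ito}
\la u_t,\vp\ra=\la u_0,\vp\ra+\frac12\int_0^t\la m_s,\vp''\ra\dd s+\sum_{i=0}^N\int_0^t\la u_s,e_i\vp\ra\dd W^i_s,\qquad \vp\in C_0^\infty(\R).
\end{equation}

\begin{defi}
A {\bf solution} of \eqref{PME} is a progressive field $X$, with paths in $C([0,T];\shs'(\R))\cap L^2([0,T];L^1_{\rm loc})$, such that $X_0=x_0$, $X_t\in L^1_{\rm loc}$ for $t>0$, and $(u,m)=(X,\eta)$ satisfies \eqref{ito} for a progressive field $\eta$ with $\eta\in\psi(X)$ a.e. It is {\bf square integrable} if $X\in L^2_T$ a.s.
\end{defi}

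By \eqref{ito}, a square integrable solution is a continuous $H^{-2}$-valued process.

\begin{defi}\label{DW}
Let $(Q^\om)$ be a probability kernel from $\Omega$ to a measurable space $\Omega_1$, and let $\bQ(\mathrm d\om_1,\mathrm d\om)=Q^\om(\mathrm d\om_1)P(\mathrm d\om)$. Let $Y,B$ be continuous processes on $(\Omega_1\times\Omega,\bQ)$. On $\Omega$, let $X$ be a measurable field and $\gamma$ a progressive field with $\gamma\in\Phi(X)$ a.e. We call $(Y,X)$ a {\bf weak solution} of \eqref{DS} if the following holds.
\begin{enumerate}[a)]
\item For a.e.\ $\om$, under $Q^\om$, $B$ is a Brownian motion, $Y_0$ has law $x_0$, and $(Y,B)$ is a weak solution of $\mathrm dY_t=\gamma(t,Y_t,\om)\dd B_t$.
\item For $s\le T$ and $F\in C_{\rm b}(C([0,s]))$, the map $\om\mapsto E^{Q^\om}F(Y|_{[0,s]})$ is $\shf_s$-measurable.
\item $W$ is a $\bQ$-martingale for the filtration $\sigma(Y_s,s\le t)\vee\shf_t$.
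\item For a.e.\ $\om$ and all $t>0$, $X_t$ is the density of the {\bf $\mu$-marginal law} $\Gamma_t(A)=E^{Q^\om}[Z_t1_A(Y_t)]$.
\end{enumerate}
{\bf Weak uniqueness} means that $(Y,W)$ has the same law for all weak solutions.
\end{defi}

\begin{rem}\label{RW}
\begin{enumerate}
\item Item b) implies c). Indeed, for $A\in\shf_s$ and $t\ge s$,
\[
E^{\bQ}[(W_t-W_s)1_AF]=E^P[(W_t-W_s)1_AE^{Q^\om}F]=0 .
\]
\item Since $Z>0$, by d) the law of $Y_t$ under $Q^\om$ is equivalent to $X_t\dd\xi$. So a) is unaffected if $\gamma$ is changed on a null set or on $\{X=0\}$. In particular we may suppose $\gamma^2\le K$ everywhere.
\end{enumerate}
\end{rem}

We now remove the stochastic integral from \eqref{ito}. Set
\[
w_t=\mu(t,\cdot)-\frac t2\sum_{i=1}^Ne_i^2,\qquad
L_t\vp=\e^{w_t}(\e^{-w_t}\vp)''=\vp''-2w_t'\vp'+c_t\vp,
\]
where $c=(w')^2-w''$. For fixed $\om$, consider the following equation for a pair $(y,p)$:
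\begin{equation}\label{FP}
\la y_t,\vp\ra=\la y_r,\vp\ra+\frac12\int_r^t\la p_s,L_s\vp\ra\dd s,\qquad t\in[r,T],\ \vp\in C_0^\infty(\R).
\end{equation}
Unless stated otherwise, $r=0$.

\begin{lemma}\label{scale}
Let $u$ be a continuous adapted $H^{-2}$-valued process, and let $m$ be a progressive field with $m\in L^2_T$ a.s. Then $(u,m)$ satisfies \eqref{ito} if and only if $(y,p)=(\e^{-w}u,\e^{-w}m)$ satisfies \eqref{FP} a.s.
\end{lemma}

\begin{proof}
Relation \eqref{ito} says that $\mathrm du=\frac12m''\dd t+\sum_{i\ge0}e_iu\dd W^i$ in $H^{-2}$. The processes $\e^{\pm w_t}\vp$ are smooth $H^2$-valued functions of $(t,W_t)$, and
\[
\mathrm d(\e^{w}\vp)=\sum_{i\ge0}e_i\e^{w}\vp\dd W^i,\qquad
\mathrm d(\e^{-w}\vp)=-\sum_{i\ge0}e_i\e^{-w}\vp\dd W^i+\sum_{i\ge1}e_i^2\e^{-w}\vp\dd t .
\]
Apply the product rule to $\la u,\e^{-w}\vp\ra$. The $\mathrm dW^i$ terms cancel, and the covariation cancels the last sum. There remains $\frac12\la m,(\e^{-w}\vp)''\ra\dd t=\frac12\la p,L\vp\ra\dd t$. Taking $\vp$ in a countable dense subset of $H^2$, we get \eqref{FP} a.s.

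Conversely, \eqref{FP} makes $y$ absolutely continuous in $H^{-2}$, and the product rule for $\la y,\e^w\vp\ra$ gives \eqref{ito}.
\end{proof}

\section{An inequality for the Fokker-Planck equation}\label{S3}

Except in Corollary \ref{FPU}, $\om$ is fixed in this section and the next. So $w$ is a given element of $C([0,T];C^2_{\rm b}(\R))$ with $w_0=0$. The letter $a$ denotes a Borel function $[0,T]\times\R\to[0,K]$.

\begin{lemma}\label{energy}
\begin{enumerate}[i)]
\item Let $y_t$ be non-negative measures of bounded mass such that $(y,ay)$ solves \eqref{FP}. Then $ay\in L^2_T$. If $y$ is a function, then also $\iint ay^2<\infty$.
\item Let $y,f\in L^2_T$ be such that $(y,ay+f)$ solves \eqref{FP} with $y_0=0$. Then
\[
\sup_{t\le T}\|y_t\|_{-1}^2+\iint ay^2\le C\,\|f\|_T\big(\|f\|_T+\|y\|_T\big),
\]
where $C$ depends only on $K$, $T$ and $\sup_t\|w_t\|_{C^2_{\rm b}}$.
\end{enumerate}
\end{lemma}

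\begin{proof}
Let $p=ay$ in case i) and $p=ay+f$ in case ii). By \eqref{FP}, $y^\ep$ is absolutely continuous in $L^2$ and
\[
2\partial_ty^\ep=(p^\ep)''+2((w'p)^\ep)'+(cp)^\ep .
\]
We pair this with $v=(I-\Delta)^{-1}y^\ep$. Since $v''=v-y^\ep$ and $\|v\|^2+\|v'\|^2=\|y^\ep\|_{-1}^2$,
\begin{equation}\label{basic}
\frac{\mathrm d}{\mathrm dt}\|y^\ep\|_{-1}^2+\la p^\ep,y^\ep\ra
=\la p^\ep+(cp)^\ep,v\ra-2\la(w'p)^\ep,v'\ra
\le C\,\big\||p|^\ep\big\|\,\|y^\ep\|_{-1}.
\end{equation}

i) Here $0\le p^\ep\le Ky^\ep$, so $\|p^\ep\|^2\le K\la p^\ep,y^\ep\ra$. The right-hand side of \eqref{basic} is thus at most $\frac12\la p^\ep,y^\ep\ra+C\|y^\ep\|^2_{-1}$. As $\|y_0^\ep\|_{-1}\le\|y_0\|_{-1}$, Gronwall's lemma bounds $\iint p^\ep y^\ep$, and hence $\|p^\ep\|_T$, uniformly in $\ep$. So $p\in L^2_T$. The second claim follows from Fatou's lemma.

ii) We integrate \eqref{basic} and let $\ep\to0$. For every $t$ this gives
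\[
\|y_t\|_{-1}^2+\int_0^t\la a_sy_s,y_s\ra\dd s\le\|f\|_T\|y\|_T+C\int_0^t\big(\|a_sy_s\|+\|f_s\|\big)\|y_s\|_{-1}\dd s .
\]
Since $\|a_sy_s\|^2\le K\la a_sy_s,y_s\ra$, Young's inequality and Gronwall's lemma finish the proof.
\end{proof}

As a by-product we recover Theorem 5.1 of \cite{BRR}.

\begin{cor}\label{FPU}
Let $a\ge0$ be a bounded progressive field. Let $z^1,z^2$ be $\shs'(\R)$-continuous solutions of $\partial_tz=(az)''+z\,\partial_t\mu$, measure-valued for $t>0$, with the same initial value. If $z=z^1-z^2$ is progressive and belongs to $L^2_T$ a.s., then $z^1=z^2$.
\end{cor}

\begin{proof}
Apply Lemma \ref{scale} to $(z,2az)$, and then Lemma \ref{energy} ii) with $f=0$ and $K\ge2\sup a$.
\end{proof}

\section{The diffusion for a frozen realization of the noise}\label{S4}

Let $Y$ be the canonical process on $\shc=C([0,T])$ and $(\shy_t)$ its filtration. Let $\shp$ be the set of laws on $\shc$ under which $Y_0$ has law $x_0$ and $M=Y-Y_0$ is a martingale with $\mathrm d[Y]_t\le K\dd t$. This set is weakly compact. Indeed, it is tight because $E|Y_t-Y_s|^4\le{\rm const}\,|t-s|^2$. By the same bound, the equivalent conditions that $M$ is a martingale and $M_t^2-Kt$ a supermartingale pass to weak limits.

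Let $\shp(a)$ be the set of $Q\in\shp$ under which $\mathrm d[Y]_t=a(t,Y_t)\dd t$. These are the solutions of the martingale problem for $\frac12a\,\partial^2_{\xi\xi}$ with initial law $x_0$. For $Q\in\shp$ we put
\begin{equation}\label{R}
R_t=\exp\Big(-\int_0^tw_s'(Y_s)\dd Y_s-\frac12\int_0^tw_s''(Y_s)\dd[Y]_s\Big),\qquad y^Q_t(A)=E^Q[R_t1_A(Y_t)].
\end{equation}
For $k\ge1$ and $s_j=jt/k$, we also define the bounded continuous functions on $\shc$
\[
S^k_t=\sum_{j=0}^{k-1}(w_{s_{j+1}}-w_{s_j})(Y_{s_j}),\qquad R^k_t=\exp\big(S^k_t-w_t(Y_t)\big).
\]

\begin{lemma}\label{weight}
\begin{enumerate}[i)]
\item For every $q\in\R$, $E^Q[(R_t)^q]$ and $E^Q[(R_t^k)^q]$ are bounded uniformly in $t$, $k$ and $Q\in\shp$. Moreover $\sup_{Q\in\shp}E^Q|R^k_t-R_t|\to0$ as $k\to\infty$.
\item The map $Q\mapsto y^Q_t$ is weakly continuous on $\shp$, and the measure $R_T\cdot Q$ determines $Q\in\shp$.
\item Let $Q\in\shp(a)$, let $G$ be bounded and $\shy_r$-measurable, and set $y^{Q,G}_t(A)=E^Q[GR_t1_A(Y_t)]$. Then $(y^{Q,G},ay^{Q,G})$ solves \eqref{FP} on $[r,T]$.
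\end{enumerate}
\end{lemma}

\begin{proof}
i) Summation by parts gives $\log R^k_t=-\sum_j\big(w_{s_{j+1}}(Y_{s_{j+1}})-w_{s_{j+1}}(Y_{s_j})\big)$. By It\^o's formula, $R^k_t$ is therefore given by \eqref{R} with $w_s$ replaced by $w_{s_{j+1}}$ on $]s_j,s_{j+1}]$. Each of $\log R_t$ and $\log R^k_t$ is a bounded term plus the value of a martingale with bounded bracket, with uniform bounds. This gives the moments. Since $s\mapsto w_s$ is uniformly continuous in $C^2_{\rm b}$, It\^o's isometry shows that $\log R^k_t\to\log R_t$ in $L^2(Q)$, uniformly in $Q$. We conclude by $|\e^\alpha-\e^\beta|\le(\e^\alpha+\e^\beta)|\alpha-\beta|$.

ii) For $\vp\in C_{\rm b}(\R)$, the map $Q\mapsto\la y^Q_t,\vp\ra$ is the uniform limit of the continuous maps $Q\mapsto E^Q[R^k_t\vp(Y_t)]$. Next, $R_T/R^k_T\to1$ in $L^1(Q)$ by i). So $E^QF=\lim_k\int(F/R^k_T)\dd(R_T\cdot Q)$ for bounded $F$, and $R^k_T$ does not depend on $Q$.

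iii) We have $\mathrm dR=R\,(-w'(Y)\dd Y+\frac12c(Y)\dd[Y])$. Hence
\[
\mathrm d\big(R_t\vp(Y_t)\big)=R_t\,(\vp'-w_t'\vp)(Y_t)\dd Y_t+\tfrac12R_t\,(a_tL_t\vp)(Y_t)\dd t .
\]
The first term defines a martingale by i). Integrate from $r$ to $t$, multiply by $G$ and take expectations.
\end{proof}

The next proposition is the core of the proof. The function $y$ is not assumed to be non-negative.

\begin{prop}\label{core}
Let $y\in L^2_T$ be such that $(y,ay)$ solves \eqref{FP} with $y_0=x_0$. Let $Q_n\in\shp(a_n)$, where the $a_n$ are Borel functions with
\begin{equation}\label{an}
1/n\le a_n\le K,\qquad a_n\to a\ \text{ a.e.},\qquad\|(a_n-a)y\|_T=O(1/n).
\end{equation}
Then there is exactly one $Q\in\shp(a)$ such that $y^Q_t=y_t$ for all $t$, and $Q_n\to Q$ weakly.
\end{prop}

\begin{proof}
Constants $C$ do not depend on $n$.

1) {\it The densities.} Let $y^n=y^{Q_n}$. By Lemma \ref{weight} iii), $(y^n,a_ny^n)$ solves \eqref{FP}. Since $y^n\le na_ny^n$, Lemma \ref{energy} i) gives $y^n\in L^2_T$. We apply Lemma \ref{energy} ii) to $y^n-y$, with coefficient $a_n$ and $f=(a_n-a)y$. With $d_n=\|y^n-y\|_T$, we get
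\[
\sup_t\|y^n_t-y_t\|^2_{-1}+\frac1n\,d_n^2\le\frac Cn\Big(\frac1n+d_n\Big).
\]
So $(d_n)$ is bounded, and therefore $y^n_t\to y_t$ in $H^{-1}$ for every $t$.

2) {\it Existence.} Let $Q\in\shp$ be the limit of a subsequence of $(Q_n)$. By 1) and Lemma \ref{weight} ii), $y^Q=y$. Let $Q'$ be $Q$ or any $Q_n$, and let $h$ be a Borel function on $[0,T]\times\R$. As $\|y^{Q'}\|_T\le C$, the Cauchy-Schwarz inequality, used twice, gives
\begin{equation}\label{occ}
E^{Q'}\!\int_0^T|h(s,Y_s)|\dd s\le\Big(E^{Q'}\!\int_0^T\frac{\mathrm ds}{R_s}\Big)^{1/2}\Big(\iint h^2y^{Q'}\Big)^{1/2}\le C\|h\|_{L^4}.
\end{equation}
For $r\le t$, $\vp\in C_0^\infty(\R)$ and a bounded continuous $\shy_r$-measurable $G$, we have
\[
E^{Q_n}\Big[G\Big(\vp(Y_t)-\vp(Y_r)-\frac12\int_r^t(a_n\vp'')(s,Y_s)\dd s\Big)\Big]=0 .
\]
Note that $a_n\vp''\to a\vp''$ in $L^4$. Replace $a_n\vp''$ by a continuous function $h$ with compact support, pass to the limit along the subsequence, and then replace $h$ by $a\vp''$. By \eqref{occ}, the total error is at most $C\|h-a\vp''\|_{L^4}$, which can be made arbitrarily small. So the identity holds for $Q$ and $a$, that is, $Q\in\shp(a)$.

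3) {\it Uniqueness.} Let $Q,\tilde Q\in\shp(a)$ satisfy $y^Q=y^{\tilde Q}=y$. Let $G_k=\prod_{j=1}^kf_j(Y_{t_j})$, with $f_j$ bounded Borel and $t_1\le\dots\le t_k$. We show by induction that $y_t^{Q,G_k}=y_t^{\tilde Q,G_k}$ for $t\ge t_k$. For $k=0$, with $t_0=0$, this is the hypothesis.

For $k\ge1$, let $z_t$ be the difference of the two measures for $t\ge t_k$, and zero before. Since $y_{t_k}^{Q,G_k}=f_k\,y_{t_k}^{Q,G_{k-1}}$, and likewise for $\tilde Q$, the induction hypothesis gives $z_{t_k}=0$. So $(z,az)$ solves \eqref{FP}, by Lemma \ref{weight} iii). Moreover $|z|\le2\|G_k\|_\infty\,y$, so $z\in L^2_T$. Lemma \ref{energy} ii) gives $z=0$.

Taking $t=T$, we obtain $R_T\cdot Q=R_T\cdot\tilde Q$. Hence $Q=\tilde Q$ by Lemma \ref{weight} ii).

4) By 2) and 3), $(Q_n)$ has only one limit point in the compact set $\shp$, so it converges.
\end{proof}

\section{The double probabilistic representation}\label{S5}

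We let $\om$ vary again. In the setting of Definition \ref{DW}, $\Lambda^\om$ denotes the law of $Y(\cdot,\om)$ under $Q^\om$.

\begin{lemma}\label{ident}
Suppose that a) and b) of Definition \ref{DW} hold, with $\gamma^2\le K$. Then $\Gamma$ is adapted and, for a.e.\ $\om$, $\Gamma_t=\e^{w_t}y_t^{\Lambda^\om}$ for all $t$.
\end{lemma}

\begin{proof}
Fix $t$. The $S^k_t$ are the left Riemann sums of the exponent in \eqref{Z}. By c), they converge to $\log Z_t$ in $\bQ$-probability. So a subsequence converges $Q^\om$-a.s., for a.e.\ $\om$. On the other hand $\Lambda^\om\in\shp$, so $\exp S^k_t\to\e^{w_t(Y_t)}R_t$ in $L^1(Q^\om)$ by Lemma \ref{weight} i). Thus, for a.e.\ $\om$, we have $Z_t=\e^{w_t(Y_t)}R_t$ $Q^\om$-a.s. By continuity this holds for all $t$ at once, which proves the formula. Finally, for $\vp\in C_{\rm b}(\R)$, $\la\Gamma_t,\vp\ra=\lim_kE^{Q^\om}[\vp(Y_t)\exp S^k_t]$ is $\shf_t$-measurable by b).
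\end{proof}

\begin{prop}\label{direct}
If $(Y,X)$ is a weak solution of \eqref{DS}, then $X$ solves \eqref{PME} with $\eta=\gamma^2X$. Moreover, a.s., $\sup_{t>0}\|X_t\|_{L^1}<\infty$, $\eta\in L^2_T$ and $\iint\eta X<\infty$.
\end{prop}

\begin{proof}
By Lemma \ref{ident}, $y=\e^{-w}X$ equals $y^{\Lambda^\om}$, where $\Lambda^\om\in\shp(\gamma^2)$. By Lemma \ref{weight}, it has bounded mass and $(y,\gamma^2y)$ solves \eqref{FP}. Lemma \ref{energy} i) gives the two other bounds. It follows from \eqref{FP} that $y$ is continuous in $H^{-2}$. So $X$ is continuous in $H^{-2}$ and adapted, and Lemma \ref{scale} gives \eqref{ito}.
\end{proof}

\begin{theo}\label{main}
Suppose that \eqref{PME} has a square integrable solution $X$.
\begin{enumerate}[i)]
\item There is a weak solution $(Y,X)$ of \eqref{DS}, and the law of $(Y,W)$ is determined by $X$.
\item Every weak solution $(\tilde Y,\tilde X)$ satisfies $\tilde X=X$. Hence weak uniqueness holds.
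\end{enumerate}
\end{theo}

\begin{rem}
The hypothesis is one of the assumptions of Theorem 6.1 of \cite{BRR}. By Proposition \ref{exist} it also holds when $\psi$ is Lipschitz and $x_0\in L^2$. This gives Theorem 7.2 of \cite{BRR}, without strict monotonicity or $e_i\in H^1$, and with uniqueness in addition.
\end{rem}

\begin{proof}[Proof of Theorem \ref{main}]
1) {\it The kernel.} Set $\gamma=\sqrt{\eta/X}$ where $X\neq0$ and $\eta\in\psi(X)$, and $\gamma=\Phi(0)$ elsewhere. Then $a=\gamma^2\le K-1$ is progressive and $\eta=aX$ a.e. Let $y=\e^{-w}X$. By Lemma \ref{scale}, $(y,ay)$ solves \eqref{FP} a.s.

By dominated convergence, $\|(a^\ep-a)X\|_T\to0$ a.s. So there are deterministic $\ep_n\downarrow0$ with
\[
P\big(\|(a^{\ep_n}-a)X\|_T>1/n\big)\le2^{-n}.
\]
By the Borel-Cantelli lemma, $a_n=a^{\ep_n}+1/n$ satisfies \eqref{an} for a.e.\ $\om$.

The field $\sqrt{a_n}$ is bounded and Lipschitz in $\xi$, uniformly in $(t,\om)$. Let $Q^\om_n\in\shp(a_n(\cdot,\om))$ be the law of the strong solution of the equation with diffusion coefficient $\sqrt{a_n(\cdot,\om)}$ and initial law $x_0$. Since $a_n$ is progressive, the Picard iterates on $[0,s]$, built on a fixed auxiliary space, depend $\shf_s$-measurably on $\om$. Thus $Q_n^\om$ has property b) of Definition \ref{DW}.

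By Proposition \ref{core}, for a.e.\ $\om$ the whole sequence $Q_n^\om$ converges to the unique $\Lambda^\om\in\shp(a(\cdot,\om))$ with $y^{\Lambda^\om}=y$. On the exceptional null set, let $\Lambda^\om$ be a fixed law. Then $(\Lambda^\om)$ is a kernel with property b).

2) {\it The Brownian motion.} Let $\Omega_1=\shc\times\shc$, with coordinates $(Y,\beta)$. Let $Q^\om$ be the product of $\Lambda^\om$ and the Wiener measure. Put
\[
B_t=\int_0^t\big(\gamma^{-1}1_{\{\gamma>0\}}\big)(s,Y_s)\dd Y_s+\int_0^t1_{\{\gamma=0\}}(s,Y_s)\dd\beta_s .
\]
We take these integrals under $\bQ$, in the filtration $\sigma(Y_s,\beta_s,s\le t)\vee\shf$, for which $Y-Y_0$ and $\beta$ are martingales. Thus $B$ is jointly measurable. Approximating the integrands by elementary ones and taking a subsequence, we see that for a.e.\ $\om$ these are also the integrals under $Q^\om$.

Under $Q^\om$, $B$ is a Brownian motion by L\'evy's theorem, and $\int_0^t\gamma\dd B=\int_0^t1_{\{\gamma>0\}}\dd Y=Y_t-Y_0$. So a) holds. Item c) follows from Remark \ref{RW}, and d) from Lemma \ref{ident}, since $\e^wy=X$.

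3) {\it Uniqueness for given $X$.} Let $(\tilde Y,X)$ be another weak solution, with coefficient $\tilde\gamma$ and laws $\tilde\Lambda^\om$. By Proposition \ref{direct}, both $(X,\tilde\gamma^2X)$ and $(X,aX)$ satisfy \eqref{ito}. So for every $t$ the $L^2$ function $\int_0^t(\tilde\gamma_s^2-a_s)X_s\dd s$ has zero second derivative, and hence vanishes. Thus $\tilde\gamma^2=a$ a.e.\ on $\{X\ne0\}$.

By Remark \ref{RW}, $\tilde\Lambda^\om\in\shp(a(\cdot,\om))$, and by Lemma \ref{ident}, $y^{\tilde\Lambda^\om}=y$. Proposition \ref{core} gives $\tilde\Lambda^\om=\Lambda^\om$ a.s. Since the law of $(Y,W)$ is $\int\Lambda^\om\otimes\delta_{W(\om)}\,P(\mathrm d\om)$, item i) is proved.

4) {\it Item ii).} If $\inf_{u>0}\Phi(u)>0$, then $\tilde X\le{\rm const}\,\tilde\gamma^2\tilde X$. So $\tilde X$ is a square integrable solution by Proposition \ref{direct}. If such solutions are assumed to be unique, as in \cite{BRR}, the proof ends here. Without these two assumptions, $\tilde X=X$ follows from i) and Proposition \ref{L1}.
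\end{proof}

\appendix

\section{Existence of a square integrable solution}\label{AppA}

The following statement is essentially the existence theorem of Section 3 of \cite{BRR15}. That theorem has no term $e_0$ and further conditions on the $e_i$, so we give a proof. The $L^2$ estimate is adapted from \cite{BRR15}.

\begin{prop}\label{exist}
If $\psi$ is Lipschitz and $x_0\in L^2$, then \eqref{PME} has a square integrable solution.
\end{prop}

\begin{proof}
We may suppose that $K$ is a Lipschitz constant of $\psi$. The operator $J_n=(I-\Delta/n)^{-1}$ is the convolution with an even probability density $g_n$. On $L^2$ we have $0\le J_n\le I$ and $\Delta J_n=n(J_n-I)$. The equation
\[
\mathrm dX^n=\tfrac12\Delta J_n\psi(X^n)\dd t+\sum_{i\ge0}e_iX^n\dd W^i,\qquad X^n_0=x_0,
\]
has Lipschitz coefficients in $L^2$, so it has a continuous adapted solution. For $u\in L^2$ and $v=\psi(u)$,
\begin{align*}
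K\la(I-J_n)v,u\ra&=\frac K2\iint g_n(\xi-\xi')\big(v(\xi)-v(\xi')\big)\big(u(\xi)-u(\xi')\big)\dd\xi\dd\xi'\\
&\ge\la(I-J_n)v,v\ra\ge\|(I-J_n)v\|^2 .
\end{align*}
Put $r^n=(J_n-I)\psi(X^n)$. It\^o's formula for $\|X^n\|^2$, the Burkholder-Davis-Gundy inequality and Gronwall's lemma give
\begin{equation}\label{apriori}
\sup_nE\Big[\sup_t\|X^n_t\|^2+n\|r^n\|_T^2\Big]<\infty .
\end{equation}
The pair $(X^n,\psi(X^n)+r^n)$ satisfies \eqref{ito}. Write $\psi(X^n)-\psi(X^k)=a\,(X^n-X^k)$ with $0\le a\le K$. By Lemma \ref{scale}, we can apply Lemma \ref{energy} ii) to $y=\e^{-w}(X^n-X^k)$ and $f=\e^{-w}(r^n-r^k)$. With \eqref{apriori}, this shows that
\[
\sup_t\|X^n_t-X^k_t\|_{-1}+\|\psi(X^n)-\psi(X^k)\|_T\to0\quad\text{in probability as }n,k\to\infty .
\]
So along a subsequence, a.s., $X^n\to X$ in $C([0,T];H^{-1})$ and $\psi(X^n)\to\eta$ in $L^2_T$. The limit $(X,\eta)$ is progressive and satisfies \eqref{ito}.

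By \eqref{apriori} and Fatou's lemma, for a.e.\ $\om$ a further subsequence is bounded in $C([0,T];L^2)$. Hence $\sup_t\|X_t\|<\infty$, and that subsequence converges to $X$ weakly in $L^2_T$. By monotonicity, $\iint(\eta-\psi(v))(X-v)\ge0$ for all $v\in L^2_T$. Taking $v=X-\theta h$ with $h\in L^2_T$ and letting $\theta\downarrow0$ (Minty's argument), we get $\eta=\psi(X)$.
\end{proof}

\section{Uniqueness of the $\mu$-marginal laws}\label{AppB}

This appendix is used only in the last sentence of the proof of Theorem \ref{main}. It covers degenerate $\psi$, for which \cite{BRR} does not claim weak uniqueness. It also covers a non-degenerate $\psi$ with $\liminf_{u\to\infty}\Phi(u)=0$. Theorem 6.1 of \cite{BRR} allows this case, although the results of Section 4 there assume a uniform lower bound on the coefficient. We use the Moreau-Yosida regularization \cite{Mor} of the total variation norm in $H^{-1}$.

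\begin{prop}\label{L1}
If $(Y^1,X^1)$ and $(Y^2,X^2)$ are weak solutions of \eqref{DS}, then $X^1=X^2$.
\end{prop}

\begin{proof}
Let $\eta^1,\eta^2$ be given by Proposition \ref{direct}. Put $z=X^1-X^2$ and $m=\eta^1-\eta^2$. Then $(z,m)$ satisfies \eqref{ito}, $z_0=0$ and $mz\ge0$. Since the $e_i$ are bounded, $\sup_tE^{\bQ}Z_t^2<\infty$ for both solutions. By Jensen's inequality, $\sup_tE[\|z_t\|_{L^1}^2+\|m_t\|^2_{L^1}]<\infty$.

1) {\it The sign after mollification.} The function $g=\eta^1X^1+\eta^2X^2$ is a.s.\ integrable on $[0,T]\times\R$. By monotonicity, either $X^k_t(\xi')\le X^j_t(\xi)$ or $\eta^j_t(\xi)\le\eta^k_t(\xi')$. In both cases $\eta^j_t(\xi)X^k_t(\xi')\le g_t(\xi)+g_t(\xi')$. All these fields are non-negative, so $|m^\ep z^\ep|\le2g^\ep$. Now $g^\ep\to g$ in $L^1$ and $m^\ep z^\ep\to mz\ge0$ a.e. By generalized dominated convergence,
\begin{equation}\label{sign}
\iint(m^\ep z^\ep)^-\to0\quad\text{a.s.}
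\end{equation}

2) {\it A regularized norm.} For $\lambda,\nu>0$, let $H$ be $H^{-1}$ with the Hilbert norm $|x|_H^2=\lambda\la x,(\nu-\Delta)^{-1}x\ra$. The total variation $\|\cdot\|_\var$, set to $+\infty$ outside the finite measures, is convex and lower semicontinuous on $H$. Therefore \cite{Mor}
\[
J(x)=\min_{\zeta\in H}\big\{\|\zeta\|_\var+\tfrac12|x-\zeta|_H^2\big\}
\]
is continuous, and the minimizer $\zeta=\zeta(x)$ is unique and Lipschitz in $x$. Let $\phi=\phi(x)=\lambda(\nu-\Delta)^{-1}(x-\zeta)\in H^1$. Minimality gives $\|\tilde\zeta\|_\var\ge\|\zeta\|_\var+\la\tilde\zeta-\zeta,\phi\ra$ for all $\tilde\zeta$. The choices $\tilde\zeta=\zeta\pm\delta_\xi$ and $\tilde\zeta=0$ show that $|\phi|\le1$ and $\phi\zeta=|\zeta|$.

Let $h\in H$ and $\theta\in C^2_{\rm b}$ with $\theta\ge-1$. Using $(1+\theta)\zeta$ as a competitor, we get
\begin{equation}\label{taylor}
J(x+h)\le J(x)+\la h,\phi\ra+\tfrac12|h-\theta\zeta|_H^2 .
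\end{equation}

Next let $x\in L^1$. Then $\phi''=\nu\phi-\lambda x+\lambda\zeta$, and $\zeta$ is carried by $\{|\phi|=1\}$. If $\phi(\xi)=1$, then $\phi'(\xi-)\ge0\ge\phi'(\xi+)$, while $\phi'(\xi+)-\phi'(\xi-)=\lambda\zeta(\{\xi\})\ge0$. So both limits vanish. The same holds if $\phi(\xi)=-1$. Thus $\phi'$ is continuous, locally of bounded variation, and zero on $\{|\phi|=1\}$. By the chain rule, the derivative of a continuous function of bounded variation does not charge its level sets. Hence
\begin{equation}\label{obst}
\phi''=(\nu\phi-\lambda x)1_{\{|\phi|<1\}} .
\end{equation}

3) {\it An It\^o inequality.} In $H$ we have $\mathrm dz^\ep=\frac12(m^\ep)''\dd t+\sum_{i\ge0}(e_iz)^\ep\dd W^i$. Along a partition $(s_j)$ of $[0,t]$, apply \eqref{taylor} with
\[
x=z^\ep_{s_j},\qquad h=z^\ep_{s_{j+1}}-z^\ep_{s_j},\qquad\theta=\mu(s_{j+1},\cdot)-\mu(s_j,\cdot).
\]
For each $\om$ we have $\theta\ge-1$ once the mesh is small. We sum over $j$ and let the mesh tend to zero. The processes $\zeta(z^\ep)$ and $\phi(z^\ep)$ are continuous and adapted. So, in probability, the linear terms converge to an It\^o integral, and the sum of squares converges to the quadratic variation of $z^\ep-\sum_{i\ge0}\int_0^\cdot e_i\zeta(z^\ep)\dd W^i$. This gives
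\[
J(z^\ep_t)\le\int_0^t\la\mathrm dz^\ep_s,\phi(z^\ep_s)\ra+\frac12\sum_{i\ge1}\int_0^t|(e_iz_s)^\ep-e_i\zeta(z_s^\ep)|_H^2\dd s .
\]
By \eqref{obst}, $\la(m_s^\ep)'',\phi(z^\ep_s)\ra\le\nu\|m_s\|_{L^1}+\lambda\|(m^\ep_sz^\ep_s)^-\|_{L^1}$. We insert this bound and let $\ep\to0$, using \eqref{sign} and $\sup_s\|z_s\|_{L^1}<\infty$. The limiting stochastic integrals $\int_0^\cdot\la e_iz,\phi(z)\ra\dd W^i$, $i\ge1$, are martingales because $|\phi|\le1$. Taking expectations,
\begin{equation}\label{last}
EJ(z_t)\le E\int_0^t\Big(\frac\nu2\|m_s\|_{L^1}+\|e_0\|_\infty\|z_s\|_{L^1}+C_\nu|z_s-\zeta(z_s)|_H^2\Big)\dd s .
\end{equation}
Here $C_\nu$ comes from the multiplier norms of the $e_i$ on $H$, which do not depend on $\lambda$.

4) {\it Conclusion.} For $x\in L^1$ we have $\|\zeta(x)\|_\var+\frac12|x-\zeta(x)|^2_H=J(x)\le\|x\|_{L^1}$. As $\lambda\to\infty$, this forces $\zeta(x)\to x$ in $H^{-1}$. By lower semicontinuity, $J(x)\to\|x\|_{L^1}$ and $|x-\zeta(x)|^2_H\to0$. In \eqref{last} we let $\lambda\to\infty$, by dominated convergence, and then $\nu\to0$. We obtain
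\[
E\|z_t\|_{L^1}\le\|e_0\|_\infty\int_0^tE\|z_s\|_{L^1}\dd s .
\]
By Gronwall's lemma and the continuity of $z$ in $\shs'(\R)$, $z=0$.
\end{proof}

\end{document}
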